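\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M_g^{\rm ct}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}

\begin{document}

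\title{Complete families of curves without small tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every odd characteristic we construct complete subvarieties of the moduli space of stable curves of genus $g$ whose general member is smooth, which miss the boundary divisors $\Delta_0,\Delta_1,\dots,\Delta_h$, and which have dimension at least $\frac{g-1}{2h-1}-2$, for any $2\le h<g/2$. Thus any fixed set of boundary divisors can be avoided in dimension linear in $g$. The subvarieties are cut out of the $p$-rank zero locus by a section of a fractional power of the dualizing sheaf.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complete subvarieties of moduli spaces}
How many parameters can a family have before it is forced to degenerate? For complex principally polarized abelian varieties this was answered by Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}, following work of Keel and Sadun \cite{KS}. The last section of \cite{GMST} turns to curves, where much less is known.

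A complete subvariety of $\cM_g$ has dimension at most $g-2$, by Diaz \cite{Diaz} and, in all characteristics, by Looijenga \cite{Loo}. The largest known examples are built from towers of branched covers and have logarithmic dimension. Dimension $n$ is reached for $g\ge 2^{n+1}$ by Zaal \cite{Zthesis}, and in odd characteristic for $g\ge 3\cdot 2^{n-1}$ by Choi \cite{Choi}.

Let $\Delta_0,\dots,\Delta_{\lfloor g/2\rfloor}$ be the boundary divisors of $\Mbar_g$. In characteristic $p$ it is easy to avoid $\Delta_0$: the locus $V_0$ of stable curves of $p$-rank zero is complete, has dimension $2g-3$, and lies in $\Mct=\Mbar_g\setminus\Delta_0$. Faber and van der Geer \cite{FvdG} proposed to look for large complete subvarieties of $\cM_g$ inside $V_0$. The difficulty lies in the separating nodes. Every component of $V_0$ meets every $\Delta_i$ with $i>0$ \cite[Lemma 2.5]{FvdG}, and the Prym-theoretic condition tried in \cite[\S4]{FvdG} still allows degenerations into $\Delta_1$ and $\Delta_2$. The standard argument with hyperplane sections of the Satake compactification yields only curves, since the image of $\Delta_1$ there has codimension two.

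\subsection{Families without small tails}
By a \emph{tail} of a stable curve of compact type we mean an irreducible component that meets the rest of the curve in one point. For $h\le g/2$, such a curve lies in $\Delta_1\cup\dots\cup\Delta_h$ exactly when it has a tail of genus at most $h$. Our main result is that small tails can be excluded while keeping many parameters.

\begin{mthm}\label{thm:A}
Let $k$ be an algebraically closed field of characteristic $p>2$, and let $h\ge2$ and $n\ge 0$ be integers with
\[
(2h-1)(n+1)<g-1 .
\]
Then through every smooth curve of genus $g$ and $p$-rank zero there passes a complete irreducible subvariety $Z\subset\Mbar_g$, with $\dim Z\ge n$, such that
\[
Z\cap(\Delta_0\cup\Delta_1\cup\dots\cup\Delta_h)=\emptyset .
\]
\end{mthm}

Write $c(g,h)$ for the maximal dimension of a complete irreducible subvariety of $\Mbar_g\setminus(\Delta_0\cup\dots\cup\Delta_h)$ that meets $\cM_g$. Smooth curves of $p$-rank zero exist in every genus (see Theorem~\ref{thm:FvdG}), so we obtain the following.

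\begin{mcor}\label{cor:B}
In odd characteristic, for $2\le h<g/2$,
\[
c(g,h)\ \ge\ \left\lceil\frac{g-1}{2h-1}\right\rceil-2 .
\]
\end{mcor}

Since $c(g,h)\le 2g-3$ by \cite[Lemma 2.4]{FvdG}, it follows that $c(g,h)$ has exactly linear growth in $g$ for every fixed $h$. For $h\ge2$, the only earlier lower bounds that we know are the logarithmic ones coming from $\cM_g$. Corollary~\ref{cor:B} exceeds them by an unbounded factor throughout the range $h=o(g/\log g)$. Table~\ref{tab} compares the two.

\begin{table}[h]
\[
\begin{array}{|r||rrrr||c|}
\hline
g & h=2 & h=3 & h=5 & h=10 & \text{branched covers \cite{Choi}}\\
\hline
100 & 31 & 18 & 9 & 4 & 6\\
1000 & 331 & 198 & 109 & 51 & 9\\
10000 & 3331 & 1998 & 1109 & 525 & 12\\
\hline
\end{array}
\]
\caption{Lower bounds for $c(g,h)$ in odd characteristic.}\label{tab}
\end{table}

\begin{rem}
Theorem~\ref{thm:A} falls short of the problem that motivates it. It allows degenerations into two subcurves that both have large genus, and so it does not improve either bound for complete subvarieties of $\cM_g$ itself. It also gives nothing in characteristic zero, where neither the locus $V_0$ nor the semiampleness theorem that we use is available.
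\end{rem}

\subsection{Idea of the proof of Theorem~\ref{thm:A}}
Let $a$ be a rational number slightly less than $\frac12$, with $a(2g-2)\in\ZZ$. Over a finite cover of $V_0$ we consider a root $\omega^{1+a}$ of a power of the relative dualizing sheaf, and a global section $s$ of it on the total space of the family. The variety $Z$ is a component of the locus of curves on which $s$ vanishes identically. On a smooth curve this imposes $(1+2a)(g-1)$ conditions, so that
\[
\dim Z\ge (1-2a)(g-1)-1 .
\]
On a tail of genus $i$ it imposes $i-1+\lceil a(2i-1)\rceil$ conditions. If $i$ is small, the rounding brings this number up to $2i-1$.

Now $V_0$ is complete, so the restriction of $s$ to a tail does not change when the rest of the curve moves. A tail of genus $i$ and $p$-rank zero has only $2i-2$ moduli, which is one fewer than the number of conditions. Hence a general $s$ vanishes identically on no small tail.

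The main work is to produce enough sections for this count to be valid. Keel's theorem \cite{Keel} provides sections of high powers of $\omega$, and the Cartier operator lowers their weight to $1+a$. However, Keel's theorem does not prevent the resulting map to projective space from being inseparable on a tail, and it controls only very divisible powers of $\omega$. We show in Proposition~\ref{prop:sep} that both defects disappear after a finite cover of the base alone. The tool for this is a descent theorem of Bhatt and Scholze \cite{BS}.

Several ingredients have been used before in related settings. Keel's results were applied to complete families of curves by Zaal \cite{Zaal} and Choi \cite{Choi}. The use of the Frobenius trace to pass from high to low powers of a line bundle is standard in positivity theory, see for instance \cite{Pat}, and Step~1 of Lemma~\ref{lm:cartier} is an argument of Tango \cite{Tango}. Bundles of fractional differentials on moduli of curves were studied by Chiodo \cite{Chiodo}, and the limiting case $a=\frac12$ underlies Norbury's class \cite{Norbury}.

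\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the results that we quote and proves two lemmas on families of compact type. Section~\ref{sec:cartier} computes the image of the Cartier operator on a single tail. Section~\ref{sec:sep} contains the separability statement. In Section~\ref{sec:proof} we construct the sections and prove Theorem~\ref{thm:A}.

\begin{conv}
We work over an algebraically closed field $k$ of characteristic $p>2$. Varieties are integral, and points are closed unless we say otherwise. A \emph{cover} of a variety $Y$ is a finite surjective morphism to $Y$ from a normal variety. For $q=p^e$ and $Y$ normal, $Y^{1/q}\to Y$ denotes the cover given by the $e$-th iterate of Frobenius. When $Y$ is replaced by a cover, families and line bundles are pulled back and keep their names.
\end{conv}

\section{Families of curves of compact type}\label{sec:prelim}

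In this section we recall three known results and fix the setting for the rest of the paper.

\subsection{Results from the literature}

\begin{thm}[{\cite[Theorem 2.3]{FvdG}}]\label{thm:FvdG}
For $g\ge2$, the closed locus $V_0\subset\Mbar_g$ of curves of $p$-rank zero has pure dimension $2g-3$ and is contained in $\Mct$.
\end{thm}

Consequently the $p$-rank zero locus in $\Mbar_{i,1}$ has dimension $2i-2$ for all $i\ge1$. For $i=1$ this is the finiteness of the set of supersingular elliptic curves. Hence $V_0\setminus\cM_g$ has dimension $2g-4$, and every component of $V_0$ meets $\cM_g$.

\begin{thm}[{\cite[Theorem 0.4]{Keel}}]\label{thm:keel}
Let $2i-2+m>0$. Over any algebraically closed field of positive characteristic, the cotangent line bundle $\psi_{m+1}$ at the last marked point is semiample on $\Mbar_{i,m+1}$, and it has positive degree on every complete irreducible curve that meets $\cM_{i,m+1}$. In particular, the relative dualizing sheaf of the universal curve over $\Mbar_g$ is semiample.
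\end{thm}

\begin{thm}[{\cite[Theorems 4.1 and 6.13]{BS}}]\label{thm:BS}
Let $\pi:B'\to B$ be a proper surjective morphism of Noetherian $\mathbb F_p$-schemes.
\begin{enumerate}
\item[(a)] Sections of a vector bundle on the perfection $B_{\rm perf}$ satisfy descent along $\pi_{\rm perf}$.
\item[(b)] Assume that the geometric fibers of $\pi$ are connected. A vector bundle on $B'_{\rm perf}$ that is trivial on every geometric fiber of $\pi_{\rm perf}$ is the pull-back of a vector bundle on $B_{\rm perf}$.
\end{enumerate}
\end{thm}

\subsection{Setting}\label{sec:setting}
Let $Y$ be a normal projective variety, and let $f:X\to Y$ be a stable curve of genus $g\ge2$ whose fibers are all of compact type and whose generic fiber is smooth. Then $X$ is a normal projective variety. We write $\omega=\omega_{X/Y}$, and $X^{\sm}$ for the smooth locus of $f$. Its complement, the locus of nodes, has codimension at least two.

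By Theorem~\ref{thm:keel}, $\omega$ defines a morphism
\[
\varphi:X\longrightarrow P,\qquad \varphi_*\cO_X=\cO_P,
\]
such that a power of $\omega$ is the pull-back of a very ample line bundle on $P$. We use the same letters for the corresponding objects over any cover of $Y$. The map $\varphi$ is finite on the fibers of $f$. It sends the locus of nodes to a finite set, because the residue trivializes $\omega^{2}$ there.

\begin{lm}\label{lm:rigid}
Let $K\supseteq k$ be algebraically closed, let $B$ be a normal projective $K$-variety, and let $\beta:B\to X_K^{\sm}$ be a morphism with $\beta^*\omega$ numerically trivial. Regard $\beta$ as a section of the induced family $X_B\to B$.

After replacing $B$ by a cover, there are a smooth projective curve $C$, a finite set $\Sigma\subset C$ and a closed immersion $B\times C\hookrightarrow X_B$ over $B$ with the following properties. For each $b\in B$, the curve $\{b\}\times C$ is the component of $X_b$ containing $\beta(b)$, and the nodes on it are $\{b\}\times\Sigma$. The section $\beta$ is constant, and $\varphi|_{B\times C}$ factors through $C$.
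\end{lm}

\begin{proof}
Clutching morphisms are finite. So, after a cover, the stable pointed curve $(X_B,\beta)$ is glued from stable pointed curves over $B$ with smooth generic fibers. The piece containing $\beta$ gives a map $B\to\Mbar_{i,m+1}$ whose image meets $\cM_{i,m+1}$ and which pulls $\psi_{m+1}$ back to $\beta^*\omega$. By Theorem~\ref{thm:keel} the image is a point. This piece is therefore smooth and isotrivial, and it becomes a product after another cover. The restriction of $\omega$ to $B\times C$ is pulled back from $\omega_C(\Sigma)$, so $\varphi$ contracts each $B\times\{x\}$.
\end{proof}

\subsection{Roots of the dualizing sheaf}
From now on we put $r=2g-2$. We allow $p$ to divide $r$.

\begin{lm}\label{lm:root}
Let $d>0$. After replacing $Y$ by a cover, there is a line bundle $M$ on $X^{\sm}$ with $M^{r}\cong\omega^{d}$.
\end{lm}

\begin{proof}
After a cover we may choose such a root $M_\eta$ on the generic fiber. Let $\mu$ be a nonzero rational section of $M_\eta$, and view $\mu^r$ as a rational section of $\omega^d$ on $X$. We need a cover over which $\dv(\mu^r)$ is $r$ times a Cartier divisor on $X^{\sm}$. By normality this condition is local. By quasi-compactness it suffices to check it along the closed fiber of $X^{\sm}_R$, where $R$ is a local ring of the normalization of $Y$ in an algebraic closure $L$ of $k(Y)$. Such a ring $R$ is normal and strictly henselian.

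A node of the closed fiber has a local equation $uv=t$ with $0\ne t\in R$. Since the node is separating, there is a Cartier divisor on $X_R$ given by $u$ at the node, by $t$ on one side of it, and by $1$ on the other side. Its degree is $1$ and $-1$ on the two components through the node, and $0$ on the others. A suitable combination $T$ of these divisors therefore makes $\omega^d(T)$ have degree zero on all components but one.

Let $\epsilon$ be a section through a smooth point of the remaining component. Then $\omega^d(T-rd\,\epsilon)$ is an $R$-point of $\Pic^0_{X_R/R}$, which is an abelian scheme because the fibers are of compact type. The bundle $M_\eta(-d\,\epsilon)$ is an $r$-th root of this point over $L$. Multiplication by $r$ is finite and $R$ is normal, so the root extends over $R$. Thus $M_\eta$ extends to a line bundle $M'$ on $X_R$ with $M'^{\,r}\cong\omega^d(T)$, and
\[
\dv(\mu^r)=r\dv_{M'}(\mu)-T+\dv(c)\qquad\text{for some }c\in L^\times .
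\]
Near a smooth point of the closed fiber, $T$ is also defined by an element of $L^\times$. All elements of $L^\times$ are $r$-th powers, and the lemma follows.
\end{proof}

The line bundle $\omega\otimes M$ is the fractional power $\omega^{1+a}$ of the introduction, with $a=d/r$.

\section{The Cartier operator on a tail}\label{sec:cartier}

Let $C$ be a smooth projective curve of genus $i\ge1$. The Cartier operator $\cC$ acts on rational differentials and satisfies $\cC(u^p\eta)=u\,\cC(\eta)$. In a local parameter $z$, it sends $z^j\,dz/z$ to $z^{j/p}\,dz/z$ if $p\mid j$, and to zero otherwise. For a divisor $E$ we regard $H^0(K_C+E)$ as the space of differentials $\eta$ with $\dv\eta+E\ge0$. We write $F$ for the absolute Frobenius.

\begin{lm}\label{lm:cartier}
Let $\nu\in C$, and let $D$ be a $\QQ$-divisor that is integral away from $\nu$ and satisfies $p\deg D>2i-1$. Let $\Gamma$ be any $\QQ$-divisor. Then for all large $e$,
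\[
H^0(K_C+\lceil D\rceil)\ \subseteq\ \cC^e\bigl(\{\eta:\ \dv\eta+p^eD\ge\Gamma\}\bigr).
\]
\end{lm}

\begin{proof}
Put $D_j=p^jD$, and choose an effective integral divisor $G\ge\Gamma+\nu$. Every $\eta\in H^0(K_C+\lceil D_e\rceil-G)$ satisfies $\dv\eta+D_e\ge\Gamma$. So the lemma follows from the two steps below.

\smallskip
\emph{Step 1: for each $j\ge0$, the map $\cC:H^0(K_C+\lceil D_{j+1}\rceil)\to H^0(K_C+\lceil D_j\rceil)$ is surjective.}

This map is Serre dual to the map on $H^1$ induced by the $p$-th power map
\[
\cO_C(-\lceil D_j\rceil)\longrightarrow F_*\cO_C(-\lceil D_{j+1}\rceil).
\]
It is enough to show that the cokernel of this sheaf map has no global sections. Its image consists exactly of the local sections killed by $d$. Away from $\nu$, the coefficients of $\lceil D_{j+1}\rceil$ are divisible by $p$. Hence $d$ embeds the cokernel in $F_*\cO_C(K_C+\nu-\lceil D_{j+1}\rceil)$. The divisor appearing here has negative degree by hypothesis.

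\smallskip
\emph{Step 2: there is an $l$ such that, for all large $j$, the map}
\[
\cC^l:H^0(K_C+\lceil D_{j+l}\rceil-G)\longrightarrow H^0(K_C+\lceil D_j\rceil)
\]
\emph{is surjective.}

Let $\rho>0$ be an integer with $\rho D$ integral. Choose $l$ so that $p^l\ge\rho(\gamma+1)$ for every coefficient $\gamma$ of $G$. Consider the sheaf map
\begin{equation}\label{eq:trace}
F^l_*\cO_C(K_C+\lceil D_{j+l}\rceil-G)\longrightarrow\cO_C(K_C+\lceil D_j\rceil).
\end{equation}
At a point where $D_j$ has coefficient $\delta$, the target is generated by $z^{1-\lceil\delta\rceil}dz/z$. This is the image of $z^{p^l(1-\lceil\delta\rceil)}dz/z$, which lies in the source because $\delta+1-\lceil\delta\rceil\ge1/\rho$. So \eqref{eq:trace} is surjective.

By the projection formula, the kernel of \eqref{eq:trace} is $\cO_C(\lfloor D_j\rfloor)$ tensored with a coherent sheaf that depends only on the fractional part of $D_j$. There are finitely many fractional parts, and $\deg\lfloor D_j\rfloor\to\infty$. Hence the kernel has no $H^1$ for large $j$.
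\end{proof}

\section{Separability along a tail}\label{sec:sep}

We keep the setting of Section~\ref{sec:setting}, and fix a line bundle $M$ on $X^{\sm}$ with $M^r\cong\omega^d$, $d>0$. The purpose of this section is to prove the following refinement of Keel's theorem.

\begin{prop}\label{prop:sep}
Let $C$ be a tail of a fiber $X_y$. After replacing $Y$ by a cover and $y$ by a point above it, there is a point $x\in C$ such that the fiber $\Phi=\varphi^{-1}(\varphi(x))$ has the following properties.
\begin{enumerate}
\item[(i)] $\Phi$ is contained in $X^{\sm}$, it meets no smooth fiber of $f$, and $\Phi\cap C=\{x\}$.
\item[(ii)] The map $C\to\varphi(C)$ is birational.
\item[(iii)] On the formal completion $\widehat X$ of $X$ along $\Phi$, the bundle $\omega$ is trivial, and so is $M^q$ for every large power $q$ of $p$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: preliminary covers.}

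Choose $x\in C$ so that $\varphi(x)$ is not the image of a node. Let $S$ be the pull-back to $X$ of a general form of large degree $m$ on $P$ that vanishes at $\varphi(x)$. Then $S$ vanishes at no node. Vanishing on a component of a fiber of $f$ imposes at least $m$ further conditions, so for $m>\dim Y$ the section $S$ vanishes on no such component. Thus $\{S=0\}$ lies in $X^{\sm}$ and is finite over $Y$.

Replace $Y$ by the normalization of a component of $\{S=0\}$ through $x$. We now have a section
\[
\epsilon:Y\to X^{\sm},\qquad \epsilon(y)=x,\qquad \epsilon^*S=0 .
\]
After a further cover we may assume two more things. First, $\Pic^0_{X/Y}[\ell]$ is identified with $(\ZZ/\ell)^{2g}$, for a prime $\ell\ge3$ different from $p$. Second, $\epsilon^*M$ is globally generated. For the latter, extract roots of sections that generate a power of $\epsilon^*M$.

Let $\gamma:Y\to Q$ be the morphism with connected fibers defined by the semiample bundle $\epsilon^*\omega$, and let $E_0$ be its reduced fiber through $y$. Let $S'$ be the pull-back of a second form of degree $m$, with $S'(x)\neq0$, and put $t=S/S'$. The open set $\{\epsilon^*S'\ne0\}$ is $\gamma^{-1}(Q_0)$ for an open set $Q_0\subset Q$.

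For a geometric point $b$ of $Y$, let $C_b$ be the component of $X_b$ containing $\epsilon(b)$. Let $\Omega\subset X^{\sm}$ be the set of points over $\gamma^{-1}(Q_0)$ that lie on these components and satisfy $S'\ne0$. It is open by \cite[15.6.5]{EGA}. The function $t$ vanishes at $\epsilon(b)$ but not identically on $C_b$. Therefore
\[
(f,t):\Omega\longrightarrow Y\times\Aone
\]
is quasi-finite, and it is flat by the fiberwise criterion.

\smallskip
\emph{Step 2: the family along a fiber of $\gamma$.}

Let $E$ be a reduced geometric fiber of $\gamma$. By Lemma~\ref{lm:rigid} there is a finite surjection $E'\to E$, with $E'$ a disjoint union of normal varieties, such that the curves $C_b$ form a constant family over each component of $E'$. Since $E$ is connected, we get isomorphisms $C_b\to C_{b'}$ for all $b,b'\in E$. They respect $\epsilon$, the nodes, the map $\varphi$ (hence $t$), and the inclusions $\Pic^0(C_b)[\ell]\subset(\ZZ/\ell)^{2g}$.

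If $C_b$ has positive genus, these isomorphisms are unique. Indeed, an automorphism of $(C_b,\epsilon(b))$ has finite order. If it is trivial on $\ell$-torsion, then it is trivial on the Jacobian by Serre's lemma, and hence trivial on $C_b$.

\smallskip
\emph{Step 3: $\Phi=\epsilon(E_0)$ as a set.}

The set $\epsilon(E_0)$ is connected and $\omega$ is numerically trivial on it, so it lies in $\Phi$. Conversely, $\Phi$ is connected, and it lies in $X^{\sm}$ because $S$ vanishes on it. Let $\beta:B\to\Phi$ be a map from a smooth projective curve whose image meets $\epsilon(E_0)$, and apply Lemma~\ref{lm:rigid} to $\beta$.

Over $B$, the section $\epsilon$ avoids the nodes and meets $\beta$, so it lies in the constant component $B\times C'$ given by the lemma. On $B\times C'$ the section $S$ is pulled back from $C'$, where it has finitely many zeros. Hence $\epsilon$ is constant, and so it equals $\beta$. It follows that $\beta(B)\subset\epsilon(E_0)$, which proves the claim.

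Now (i) follows, since $C_b\cong C$ has genus less than $g$ for every $b\in E_0$. We give $\Phi$ its reduced structure. The restriction $M|_\Phi$ is trivial, being globally generated and numerically trivial.

\smallskip
\emph{Step 4: a vector bundle that is trivial on fibers.}

Let $W$ be the henselization of $Q\times\Aone$ at $(\gamma(y),0)$. Let $Y_W$ and $\Omega_W$ be the base changes of $Y\times\Aone$ and $\Omega$ to $W$. Then $Y_W\to W$ is proper with connected geometric fibers, and its closed fiber is supported on $E_0$. The closed fiber of $\Omega_W\to W$ is the zero set of $t$ over $E_0$. By Step~2, $\Phi$ is open and closed in it.

By Zariski's main theorem, $\Omega_W$ is open in a scheme $\overline\Omega$ that is finite over $Y_W$. Being proper, $\Phi$ is a connected component of the closed fiber of $\overline\Omega\to W$. Since $W$ is henselian, $\Phi$ is the support of the closed fiber of a connected component $U$ of $\overline\Omega$. The closed set $U\setminus\Omega_W$ misses the closed fiber, so it is empty. Thus $U$ is open and closed in $\Omega_W$, and it is finite and flat over $Y_W$. The completion of $U$ along $\Phi$ is $\widehat X$.

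Let $\cE$ be the push-forward of $\cO_U$ to $Y_W$. It is a vector bundle, and its fiber at $(y,0)$ is $\cO_{C,x}/(t)$.

We claim that $\cE$ is trivial on the perfection of every geometric fiber $E$ of $Y_W\to W$. Such an $E$ is a geometric fiber of $\gamma$, together with a value $t_0$ of $t$. Each point $b\in E$ specializes to a point of $E_0$, so the genus of $C_b$ is at least that of $C$, and in particular positive. The fiber of $\cE$ at $b$ is the ring of functions on a finite scheme $U_b$, which is open and closed in $\{t=t_0\}\subset C_b\cap\Omega$.

Over each component of $E'$ the schemes $U_b$ form a constant family. So the isomorphisms of Step~2 identify all the $U_b$ with one of them, and this trivializes the pull-back of $\cE$ to $E'$. By uniqueness of the isomorphisms, the two induced trivializations on $E'\times_EE'$ agree at every point. They therefore agree on the perfection, which is reduced. The claim follows from Theorem~\ref{thm:BS}(a).

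By Theorem~\ref{thm:BS}(b), and since $W$ is local, $\cE$ is trivial on $(Y_W)_{\rm perf}$. Hence it becomes trivial after pull-back by the absolute $q$-Frobenius of $Y_W$, for some power $q$ of $p$.

\smallskip
\emph{Step 5: only the Frobenius of $Y$ is needed.}

The absolute Frobenius of $Y\times\Aone$ factors as
\[
Y^{1/q}\times(\Aone)^{1/q}\longrightarrow Y^{1/q}\times\Aone\longrightarrow Y\times\Aone .
\]
Put $W'=W\times_QQ^{1/q}$. Let $\cE'$ be the pull-back of $\cE$ along the second arrow. It lives on a proper $W'$-scheme, and it is the push-forward of the structure sheaf of $U\times_YY^{1/q}$.

Over $W'$, the first arrow is the base change along the finite faithfully flat map $W'\times_{\Aone}(\Aone)^{1/q}\to W'$. By Step~4, $\cE'$ becomes trivial after this base change. Global sections commute with flat base change, so $\cE'$ itself is globally generated.

Replace $Y$ by $Y^{1/q}$, which does not affect (i). Then $H^0(U,\cO_U)$ surjects onto $\cO_{C,x}/(t)$. Hence there is a function $u$ on $U$ whose restriction to $C$ is a local parameter at $x$. (If $t$ is already a local parameter, take $u=t$.)

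\smallskip
\emph{Step 6: conclusion.}

By the theorem on formal functions, $u$ defines an element of $H^0(\widehat X,\cO)=\widehat\cO_{P,\varphi(x)}$. So the finite map $C\to\varphi(C)$ is unramified at $x$. By (i), $x$ is the only point in its fiber. This proves (ii).

The relative differential $du$ is a section of $\omega$ on $\widehat X$ that does not vanish at $x$. Since $\Phi$ is proper and connected and $\omega|_\Phi$ is numerically trivial, $du$ vanishes nowhere. Thus $\omega$ is trivial on $\widehat X$, and so is $M^r$.

For a large power $q$ of $p$, the bundle $M^q$ then has order prime to $p$ in $\Pic(\widehat X)$, and it is trivial on $\Phi$. The kernel of $\Pic(\widehat X)\to\Pic(\Phi)$ is $H^1(\widehat X,1+I_\Phi)$, on which every integer prime to $p$ acts invertibly. Hence $M^q$ is trivial on $\widehat X$, which proves (iii).
\end{proof}

\section{Fractional differentials and their zero loci}\label{sec:proof}

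In this section we combine the two previous ones to construct sections of $\omega\otimes M$, and then carry out the dimension count described in the introduction.

\subsection{Construction of sections}
We keep $X\to Y$ and $M$ as in Section~\ref{sec:sep}.

\begin{prop}\label{prop:sections}
Assume that $pd>r$. Let $y_*\in Y$ be a point with smooth fiber, and let $C$ be a tail of genus $i$ of a fiber $X_y$. After replacing $Y$ by a cover and $y$ by a point above it, there is a finite-dimensional space $\Lambda\subset H^0(X^{\sm},\omega\otimes M)$ such that:
\begin{enumerate}
\item[(a)] every $s\in\Lambda$ vanishes on the fibers over all points above $y_*$;
\item[(b)] the restriction of $\Lambda$ to $C\cap X^{\sm}$ has dimension at least $i-1+\lceil d(2i-1)/r\rceil$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:sep}. Choose a multiple $N$ of $r$ and a very ample bundle $A$ on $P$ with $\omega^{dN/r}=\varphi^*A$, so that $M^N=\varphi^*A$ on $X^{\sm}$. Choose a large power $q_0$ of $p$ such that infinitely many powers of $p$ are congruent to $q_0$ modulo $N$.

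Let $\cG$ be a coherent sheaf on $X$ extending $\omega\otimes M^{q_0}$. By Proposition~\ref{prop:sep}(iii) and the theorem on formal functions, $\varphi_*\cG$ has a germ at $\varphi(x)$ that does not vanish at $x$. By Proposition~\ref{prop:sep}(i), some section of a power of $A$ vanishes on the images of the fibers above $y_*$ but not at $\varphi(x)$. Since $A$ is ample, we obtain an integer $q_1\equiv q_0\pmod N$ and a section
\[
\tau\in H^0(X^{\sm},\omega\otimes M^{q_1})
\]
that vanishes on those fibers and not at $x$.

Let $q=p^e=q_1+mN$ be large, and consider the space
\[
\Lambda_q=\tau\cdot\varphi^*H^0(P,A^m)\ \subset\ H^0(X^{\sm},\omega\otimes M^q).
\]
We describe its restriction to $C$. Let $\nu\in C$ be the node, and let $\mu$ be a nonzero rational section of $M$ on $C\setminus\{\nu\}$. Then $\mu^r$ is a rational section of $\omega^d|_C=\omega_C(\nu)^d$. The $\QQ$-divisor $D=\frac1r\dv(\mu^r)$ is integral away from $\nu$, and
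\[
\deg D=\frac{d(2i-1)}r,\qquad\text{so that}\qquad p\deg D>2i-1 .
\]

Write $\tau|_C=\eta_0\,\mu^{q_1}$ with $\eta_0$ a nonzero rational differential. Let $\mathfrak c$ be the conductor divisor of the birational map $C\to\varphi(C)$. For large $m$, the space $H^0(P,A^m)$ surjects onto $H^0(\varphi(C),A^m)$, which contains all sections of $\varphi^*A^m|_C$ that vanish along $\mathfrak c$. So the restriction of $\Lambda_q$ to $C$ contains $\eta\,\mu^q$ for every differential $\eta$ with
\[
\dv\eta+qD\ \ge\ \Gamma:=\dv\eta_0+q_1D+\mathfrak c .
\]
Note that $\Gamma$ does not depend on $q$.

Put $X'=X\times_YY^{1/q}$. The relative Frobenius pulls $M$ back to $M^q$. Hence the $e$-fold relative Cartier operator of the smooth morphism $X^{\sm}\to Y$ (see \cite[Theorem 7.2]{Katz}) gives a semilinear map
\[
H^0(X^{\sm},\omega\otimes M^q)\longrightarrow H^0(X'^{\,\sm},\omega\otimes M).
\]
It commutes with restriction to fibers, and on $C$ it is $\eta\,\mu^q\mapsto\cC^e(\eta)\,\mu$. Let $\Lambda$ be the image of $\Lambda_q$. Property (a) holds because it holds for $\tau$. By Lemma~\ref{lm:cartier}, for large $q$ the restriction of $\Lambda$ to $C$ contains $H^0(K_C+\lceil D\rceil)\,\mu$. This space has dimension $i-1+\lceil\deg D\rceil$, which proves (b).
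\end{proof}

\subsection{Complete families without small tails}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $C_*$ be the given smooth curve. The stack $\Mbar_g$ admits a finite surjection from a projective scheme \cite[Theorem 2.1]{KV}. By Theorem~\ref{thm:FvdG} we can therefore choose $f:X\to Y$ as in Section~\ref{sec:setting} such that $Y\to\Mbar_g$ is finite, with image a component of $V_0$ through $[C_*]$. Then $\dim Y=2g-3$. Fix a point $y_*\in Y$ above $[C_*]$.

Put $d=g-2-n$, and recall that $r=2g-2$. The hypothesis on $n$ says that
\[
\frac dr=\frac12-\frac{n+1}{2g-2}\ >\ \frac12-\frac1{2(2h-1)}=\frac{h-1}{2h-1}.
\]
As $h\ge2$ and $p\ge3$, this gives $pd>r$. It also gives
\begin{equation}\label{eq:count}
i-1+\left\lceil\frac{d(2i-1)}r\right\rceil\ \ge\ 2i-1\qquad\text{for }1\le i\le h .
\end{equation}
By Lemma~\ref{lm:root} we may assume that there is a line bundle $M$ on $X^{\sm}$ with $M^r\cong\omega^d$.

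\smallskip
\emph{Step 1: one space of sections for all small tails.}

The tails of genus $i$ in the family are parametrized by the scheme of finite type
\[
T_i=Y\times_{\Mbar_g}\bigl(\cM_{i,1}\times\Mbar_{g-i,1}\bigr).
\]
Consider pairs $(Y',\Lambda)$ of the following kind. The variety $Y'$ is a cover of $Y$ with $k(Y')/k(Y)$ normal. The space $\Lambda$ is a finite-dimensional $\Aut(Y'/Y)$-stable space of sections of $\omega\otimes M$ on $X^{\sm}\times_YY'$ that vanish on the fibers above $y_*$.

Call a tail of genus $i\le h$ \emph{bad} if the restriction of $\Lambda$ to it has dimension less than $2i-1$. This is a closed condition. Since $\Aut(Y'/Y)$ acts transitively on the fibers of $Y'\to Y$, the bad tails form the preimage of a closed subset of $T_1\sqcup\dots\sqcup T_h$.

Choose a pair for which this closed subset is minimal. If it contained a point, we could apply Proposition~\ref{prop:sections} to that tail, pass to a common normal extension, and add the new sections and their conjugates to $\Lambda$. By \eqref{eq:count} the subset would shrink. So there are no bad tails. We replace $Y$ by $Y'$, and $y_*$ by a point above it.

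\smallskip
\emph{Step 2: a general $s\in\Lambda$ vanishes identically on no small tail.}

Fix $i\le h$. For $b\in T_i$ let $C_b$ be the corresponding tail, and let $\Lambda_b\subset\Lambda$ be the subspace of sections that vanish on it. By Step~1, $\Lambda_b$ has codimension at least $2i-1$.

A power of any $s\in\Lambda$ is a section of a line bundle pulled back from $P$. It extends over the nodes by normality, and then it comes from $P$ because $\varphi_*\cO_X=\cO_P$. Hence $\Lambda_b$ depends only on the curve $\varphi(C_b)\subset P$.

Let $\pi$ be the map from $T_i$ to the coarse moduli space $M_{i,1}$. Its image consists of curves of $p$-rank zero, so it has dimension at most $2i-2$. Its fibers are proper. Over a cover of an irreducible component of a fiber, the tails form a constant family, and $\omega$ restricts to the pull-back of a line bundle on the tail. So $\varphi(C_b)$ is constant on that component. Thus only finitely many subspaces $\Lambda_b$ occur in each fiber of $\pi$.

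It follows that the constructible set
\[
\{(\pi(b),s):\ b\in T_i,\ s\in\Lambda_b\}\ \subset\ M_{i,1}\times\Lambda
\]
has dimension at most $(2i-2)+\dim\Lambda-(2i-1)<\dim\Lambda$. It therefore does not dominate $\Lambda$. We fix a section $s\in\Lambda$ that lies in no $\Lambda_b$, for any $i\le h$.

\smallskip
\emph{Step 3: the zero locus.}

Let $Y^\circ\subset Y$ be the locus of smooth fibers. Over $Y^\circ$, the sheaf $f_*(\omega\otimes M)$ commutes with base change and is locally free of rank
\[
g-1+d=2g-3-n .
\]
The section $s$ of this bundle vanishes at $y_*$. So its zero locus has an irreducible component through $y_*$ of dimension at least $n$. Let $Z'\subset Y$ be the closure of this component.

Since $X^{\sm}\to Y$ is flat, $s$ vanishes on $X^{\sm}_y$ for every $y\in Z'$. By Step~2, none of these fibers has a tail of genus at most $h$. All of them are of compact type. The image $Z$ of $Z'$ under the finite map $Y\to\Mbar_g$ is thus complete and irreducible, contains $[C_*]$, has dimension at least $n$, and misses $\Delta_0\cup\Delta_1\cup\dots\cup\Delta_h$.
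\end{proof}

\end{document}
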